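\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\fh{\mathfrak{h}}
\def\cX{\mathcal{X}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title{The rate function for large deviations\\ in mean-field quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $N$ bosons in the mean-field regime, initially in a product state, we find the exact large deviation rate function of one-particle observables near their mean, at all times. It is given by a boundary value problem for a complexified Hartree equation. Coulomb interactions are allowed, with no regularity assumption on the initial orbital or on the bounded observable. For short times we prove the full large deviation principle for a class of observables that includes the number of particles in a region. We also show that, for general bounded pair interactions, the full principle is false.
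\end{abstract}

\section{Introduction}

We study $N\geq 2$ bosons with one-particle space $\fh$ and mean-field Hamiltonian
\[ H_N=\sum_{j=1}^N T_j+\frac1N\sum_{i<j}^N v_{ij}, \]
defined on the symmetric subspace of $\fh^{\otimes N}$. The main example is $\fh=L^2(\bR^3)$ and $T=-\Delta$, with $v_{ij}=v(x_i-x_j)$ for a real and even potential $v$. Given a normalized orbital $\ph\in\fh$, we are interested in the state $\psi_{N,t}=e^{-itH_N}\ph^{\otimes N}$, $t\ge0$.

For $f,g\in\fh$, define the one-particle operator $v^{f,g}$ by $\langle k_1,v^{f,g}k_2\rangle=\langle k_1\otimes f,v\,(k_2\otimes g)\rangle$. In the main example it is multiplication by $v*(\bar f g)$. As $N\to\infty$, the state $\psi_{N,t}$ is condensed in the solution of the Hartree equation
\begin{equation}\label{eq:hartree}
i\partial_t\ph_t=(T+v^{\ph_t,\ph_t})\ph_t,\qquad \ph_0=\ph ;
\end{equation}
see, among many others, \cite{Sp,EY,RoS,KP}.

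Let $O\neq0$ be a bounded self-adjoint operator on $\fh$, and let $O^{(j)}$ be its copy on the $j$-th particle. By the spectral theorem, $O_N=N^{-1}\sum_j O^{(j)}$ is a random variable in the state $\psi_{N,t}$. We write $\bP_{\psi_{N,t}}$ for the corresponding probabilities, and
\[ Z_{N,t}(\lambda)=\bE_{\psi_{N,t}}e^{\lambda NO_N}=\big\langle\psi_{N,t},(e^{\lambda O})^{\otimes N}\psi_{N,t}\big\rangle \]
for the moment generating function. Condensation implies that $O_N\to\langle\ph_t,O\ph_t\rangle$ in probability, and the fluctuations of order $N^{-1/2}$ are Gaussian \cite{BKS,BSS}. Their variance can be written as
\begin{equation}\label{eq:alpha}
\alpha_t^2=\|qf_0\|^2,\qquad q=1-|\ph\rangle\langle\ph| ,
\end{equation}
where $f_s$, $0\le s\le t$, solves the real-linear equation
\begin{equation}\label{eq:f}
i\partial_sf_s=(T+v^{\ph_s,\ph_s})f_s+(v^{\ph_s,f_s}-v^{f_s,\ph_s})\ph_s
\end{equation}
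with $f_t=O\ph_t$.

Deviations of order one were first studied by Kirkpatrick, Rademacher and Schlein \cite{KRS}. For $v\in L^1\cap L^\infty$, $\ph\in H^4$, $O$ bounded on $H^2$ and $0\le\lambda\lesssim e^{-Ct}$, they bounded $N^{-1}\log Z_{N,t}(\lambda)$ from above by $\lambda\langle\ph_t,O\ph_t\rangle+\lambda^2\alpha_t^2/2+\cO(\lambda^3)$. Rademacher and Seiringer \cite{RaSe} allowed potentials with $v^2\le C(1-\Delta)$ and added a lower bound of the same form, both for $N\to\infty$ and $\lambda\lesssim e^{-e^{Ct}}$. It follows from their work that the rate function, if it exists, equals $x^2/(2\alpha_t^2)+\cO(x^{5/2})$ at distance $x$ from the mean. Its existence and its form beyond quadratic order were left open. Related estimates for ground states are proved in \cite{Ra}, and exponential moments of the number of excitations along the dynamics are bounded in \cite{GRD}.

In this paper we show that the rate function exists near the mean, and we compute it. We work in any one of the following three settings. Each comes with a space $X\subset\fh$.
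\begin{itemize}
\item[(A)] The main example with $v\in L^{3,\infty}(\bR^3)+L^\infty(\bR^3)$, and $X=L^2(\bR^3)$. This includes all bounded potentials and $v(x)=\pm|x|^{-1}$.
\item[(B)] The main example with $v^2\le C(1-\Delta)$, and $X=H^1(\bR^3)$.
\item[(C)] A separable space $\fh$, a self-adjoint $T$, a bounded self-adjoint $v$ on $\fh\otimes\fh$ commuting with the exchange of the two factors, and $X=\fh$.
\end{itemize}
We let $\tn{A}$ be the larger of the operator norms of $A$ on $\fh$ and on $X$. Throughout, we assume that $\ph\in X$ and $\tn{O}<\infty$. In (A) and (C) this is no restriction. Constants $C,c>0$ depend only on $v$ and, in (B), on $\|\ph\|_{H^1}$.

The rate function is described by the complexified Hartree system
\begin{equation}\label{eq:sys}
i\partial_su_s=(T+v^{w_s,u_s})u_s,\qquad i\partial_sw_s=(T+v^{u_s,w_s})w_s ,
\end{equation}
which reduces to (\ref{eq:hartree}) when $u=w$. For $\lambda\in\bR$, we impose one condition at each end of $[0,t]$,
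\begin{equation}\label{eq:bc}
u_0=\ph,\qquad w_t=\frac{e^{\lambda O}u_t}{\langle u_t,e^{\lambda O}u_t\rangle},
\end{equation}
and we associate with a solution the number
\begin{equation}\label{eq:Lambda}
\Lambda_t(\lambda)=\log\langle u_t,e^{\lambda O}u_t\rangle-\Im\int_0^t\big\langle w_s\otimes w_s,v\,(u_s\otimes u_s)\big\rangle\,ds .
\end{equation}
Our main theorem identifies $\log Z_{N,t}$ with $N\Lambda_t$, up to an error that is bounded in $N$.

\begin{theorem}\label{thm:main}
Assume (A), (B) or (C). There is $C>0$ such that the following holds for all $t\geq0$, with
\[ r_t=\tn{O}^{-1}e^{-C(1+t)} . \]
For $\lambda\in(-r_t,r_t)$, the problem (\ref{eq:sys}), (\ref{eq:bc}) has a unique solution close to $u_s=w_s=\ph_s$, in the sense of Lemma \ref{lm:step1}. The function $\Lambda_t$ extends holomorphically to the disc $|\lambda|<r_t$. On this disc $Z_{N,t}$ has no zeros, and
\begin{equation}\label{eq:main}
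\big|\log Z_{N,t}(\lambda)-N\Lambda_t(\lambda)\big|\le \frac{|\lambda|}{r_t}\qquad\text{for all }N\geq 2.
\end{equation}
Moreover, $\Lambda_t'(\lambda)=\langle w_t,Ou_t\rangle$ for real $\lambda$, and $\Lambda_t''(0)=\alpha_t^2$. We have $\alpha_t>0$ unless $\ph_t$ is an eigenvector of $O$.
\end{theorem}

{\it Remark:} By (\ref{eq:main}), $\Re\Lambda_t(\lambda)\le\|O\||\lambda|$. The Borel--Carath\'eodory inequality therefore gives $|\Lambda_t^{(k)}(0)|\le 2\,k!\,\|O\|\,r_t^{1-k}$. Expanding to second order, we recover the bounds of \cite{KRS,RaSe} in the limit $N\to\infty$, under weaker assumptions, and with a single exponential in time in place of the double exponential of \cite{RaSe}.

\medskip
Theorem \ref{thm:main} yields the rate function and also the prefactor, in the form familiar from Cram\'er's theorem for independent variables. We denote the standard normal distribution function by $\Phi$.

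\begin{corollary}\label{cor}
Suppose that $\ph_t$ is not an eigenvector of $O$. For $0\le\lambda<r_t$, let $x=\Lambda_t'(\lambda)$ and $I_t(x)=\lambda x-\Lambda_t(\lambda)$. Then
\begin{equation}\label{eq:rate}
\lim_{N\to\infty}\frac1N\log\bP_{\psi_{N,t}}(O_N>x)=-I_t(x).
\end{equation}
Furthermore, there is $\lambda_0>0$ such that, for $0\le\lambda\le\lambda_0$ and $y=\lambda\sqrt{N\Lambda_t''(\lambda)}$,
\begin{equation}\label{eq:sharp}
\bP_{\psi_{N,t}}(O_N>x)=e^{-NI_t(x)}\,e^{y^2/2}\big(1-\Phi(y)\big)\Big[1+\cO\big(\lambda+N^{-1/2}\big)\Big].
\end{equation}
Here $\lambda_0$ and the implied constant are independent of $N$ and $\lambda$.
\end{corollary}

Lower tails are obtained by replacing $O$ with $-O$. The rate function thus exists, and is real analytic, in a neighbourhood of $\langle\ph_t,O\ph_t\rangle$.

It is natural to ask for a large deviation principle on the whole real line. For short times we can leave the regime of small $\lambda$. Set
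\[ M_t(\lambda)=\frac{\tn{e^{\lambda O}}}{\langle e^{-itT}\ph,e^{\lambda O}e^{-itT}\ph\rangle}\le e^{2|\lambda|\tn{O}},\qquad\lambda\in\bR . \]

\begin{theorem}\label{thm:short}
Assume (A), (B) or (C).
\begin{itemize}
\item[(i)] There is $C>0$ with the following property. Let $M\ge2$ and $0\le t\le M^{-C}$. On the set $\{\lambda\in\bR: M_t(\lambda)<M\}$, the problem (\ref{eq:sys}), (\ref{eq:bc}) has a solution that is real analytic in $\lambda$, and
\[ \big|\log Z_{N,t}(\lambda)-N\Lambda_t(\lambda)\big|\le (M^Ct)^{1/2}\qquad\text{for all }N\ge2. \]
For small $t$, this covers in particular the range $|\lambda|\tn{O}<c\log(1/t)$.
\item[(ii)] Suppose that the minimum and the maximum of the spectrum of $O$ are eigenvalues, and that $\ph$ is orthogonal to neither eigenspace. In case (B), suppose also that the spectrum is finite. Then there is $t_0>0$ such that, for $0\le t\le t_0$, $O_N$ satisfies the full large deviation principle on $\bR$, with speed $N$ and rate function $I_t(x)=\sup_{\lambda\in\bR}[\lambda x-\Lambda_t(\lambda)]$.
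\end{itemize}
\end{theorem}

For instance, (ii) applies to the number of Coulomb particles in any measurable set $\Omega\subset\bR^3$ with $0<\int_\Omega|\ph|^2<1$.

Our last result shows that the full principle fails in general. It also shows that the two scales found for $\lambda$, logarithmic for short times and exponentially small for long times, are optimal up to the constants.

\begin{theorem}\label{thm:opt}
\begin{itemize}
\item[(i)] In setting (C), let $\fh=\bC^2$, $T=0$ and $v=\sigma_x\otimes\sigma_z+\sigma_z\otimes\sigma_x$, with the Pauli matrices $\sigma_x,\sigma_z$. Let $\ph=(1,0)$ and $O=(1-\sigma_z)/2$. For every $0<t\le10^{-6}$,
\begin{equation}\label{eq:parity}
\begin{aligned}
\bP_{\psi_{N,t}}(O_N\ge1/2)&=0&&\text{if $N$ is odd},\\
\bP_{\psi_{N,t}}(O_N\ge2/3)&\ge(t/100)^{2N}&&\text{if $N$ is even}.
\end{aligned}
\end{equation}
Consequently, $N^{-1}\log Z_{N,t}(\lambda)$ has no limit for $\lambda>12\log(100/t)$, and $O_N$ satisfies no large deviation principle with speed $N$. For each such $t$, the principle also fails for some observables that satisfy the hypothesis of Theorem \ref{thm:short}(ii).
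\item[(ii)] In setting (A), there are a smooth bounded potential $v$ and a Schwartz function $\ph$ with the following property. For every $t\ge0$ there is an observable with $\|O\|=1$ such that $Z_{N,t}$ has a zero in the disc $|\lambda|<5e^{-2t}$ for all large $N$.
\end{itemize}
\end{theorem}

{\it Remark:} The model in (i) is the two-axis countertwisting Hamiltonian of \cite{KU}. Its sensitivity to the parity of $N$ is a form of the spin-parity effect known from spin tunnelling \cite{LDG,vDH}; see also \cite{PZD}. The interaction in this model is not a multiplication operator. For potentials $v(x_i-x_j)$, we do not know whether the rate function exists outside the ranges covered by Corollary \ref{cor} and Theorem \ref{thm:short}.

\medskip
The proof of Theorem \ref{thm:main} requires only an upper bound on $|Z_{N,t}(\lambda)e^{-N\Lambda_t(\lambda)}|$, provided that it is uniform in $N$ and holds for complex $\lambda$. The Schwarz lemma then gives (\ref{eq:main}), including the lower bound. In the first step, Lemma \ref{lm:step1}, we solve a doubled version of (\ref{eq:sys}), (\ref{eq:bc}) that is holomorphic in $\lambda$. In the second step, Lemma \ref{lm:step2}, we give $\fh$ a time-dependent inner product in which the oblique projection $|u_s\rangle\langle w_s|$ is orthogonal and each excitation carries a weight $e^{\kappa_s}$. The system (\ref{eq:sys}) removes the terms that are linear in the excitations, and this lets us bound the weighted norm of $\psi_{N,s}$ with no loss that grows with $N$. In the last step, Lemma \ref{lm:step3}, the boundary condition at time $t$ makes $e^{\lambda O}$ block diagonal, so that its tensor powers are easy to estimate.

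Several ingredients come from earlier work. Absorbing the antisymmetric part of the generator into a time-dependent exponential weight is the idea of \cite{KRS}. For $u=w$, the norm bound in Lemma \ref{lm:step2} is an exponential moment bound of the kind proved in \cite{GRD}, where the same two scales in $t$ appear. Lemma \ref{lm:count} is a version of the counting argument of \cite{P,KP}. Doubled time contours and complex trajectories with two-time boundary conditions are standard formal tools in physics \cite{Ke,Kl}. A Hamilton--Jacobi description of dynamical large deviations for classical hard spheres is proved in \cite{BGSS}.

\section{Preliminaries}

We start with the system (\ref{eq:sys}), which is always understood in Duhamel form. For $f\in\fh$, let
\[ \|f\|_v=\sup_{\|k\|=1}\|v(k\otimes f)\|\in[0,\infty]. \]
This is a lower semicontinuous seminorm. In (A) and (B) it equals $\|v^2*|f|^2\|_\infty^{1/2}$. We have
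\[ (v^{f,g})^*=v^{g,f},\qquad \|v^{f,g}\|\le\min\big\{\|f\|\|g\|_v,\ \|f\|_v\|g\|\big\}. \]
For a compact interval $I$, let $\cX(I)$ be the Banach space of continuous paths $f:I\to X$ with
\[ \|f\|_{\cX(I)}=\sup_{s\in I}\|f_s\|_X+\Big(\int_I\|f_s\|_v^2\,ds\Big)^{1/2}<\infty . \]

\begin{lemma}\label{lm:str}
Let $|I|\le1$ and $s_0\in I$. For $\chi\in X$ and $f,g,k\in\cX(I)$,
\begin{align}
\|e^{-i(s-s_0)T}\chi\|_{\cX(I)}&\le C\|\chi\|_X,\label{eq:str1}\\
\Big\|\int_{s_0}^se^{-i(s-\tau)T}v^{f_\tau,g_\tau}k_\tau\,d\tau\Big\|_{\cX(I)}&\le C|I|^{1/2}\|f\|_{\cX(I)}\|g\|_{\cX(I)}\|k\|_{\cX(I)} .\label{eq:str2}
\end{align}
\end{lemma}

\begin{proof}
The group $e^{-isT}$ is unitary on $X$. In (B) and (C) we have $\|\chi\|_v\le C\|\chi\|_X$, which gives (\ref{eq:str1}). In (A), H\"older's inequality in Lorentz spaces gives $\|\chi\|_v\le C(\|\chi\|_{L^{6,2}}+\|\chi\|)$. Then (\ref{eq:str1}) follows from the endpoint Strichartz estimate $\|e^{is\Delta}\chi\|_{L^2(\bR;L^{6,2}(\bR^3))}\le C\|\chi\|$ of \cite[Theorem 10.1]{KT}.

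Next, we claim that $\|v^{f,g}k\|_X\le C\|f\|_X(\|g\|_X+\|g\|_v)\|k\|_X$ for vectors $f,g,k$. This is clear if $X=\fh$. In (B) we use in addition
\[ \|\nabla(v*(\bar fg))\|_\infty\le\|\nabla f\|\|g\|_v+\|f\|_v\|\nabla g\| . \]
The bound (\ref{eq:str2}) follows from this claim, (\ref{eq:str1}), Minkowski's inequality and Cauchy--Schwarz in $\tau$.
\end{proof}

Let $\overline X$ be the space $X$ with the conjugate complex structure. The right-hand side of (\ref{eq:sys}) is a complex polynomial in $(u,w)\in X\times\overline X$. Holomorphy of pairs $(u,w)$ will always refer to this structure.

\begin{proposition}\label{prop:flow}
Solutions of (\ref{eq:sys}) in $\cX(I)^2$ are determined by their value at one time, and they conserve $\langle w_s,u_s\rangle$. The solution of (\ref{eq:hartree}) is global, with $\int_0^t\|\ph_s\|_v^2\,ds\le C(1+t)$. Let $L=e^{C_0(1+t)}$ with $C_0$ large enough, and let $s_0\in\{0,t\}$. Every datum at time $s_0$ in the ball of radius $1/L$ around $(\ph_{s_0},\ph_{s_0})$ in $X\times\overline X$ gives rise to a solution in $\cX([0,t])^2$. On this ball, the map from data to solutions is holomorphic and $L$-Lipschitz.
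\end{proposition}

\begin{proof}
Consider data of norm less than $R$, where $R\ge1$. By Lemma \ref{lm:str}, the Duhamel map is a contraction on a ball of radius $CR$ in $\cX(I)^2$ if $|I|\le cR^{-4}$. This gives local existence and uniqueness, with holomorphic and $C$-Lipschitz dependence on the data. The paths $e^{isT}u_s$ and $e^{isT}w_s$ are absolutely continuous, and $(v^{u,w})^*=v^{w,u}$ implies $\partial_s\langle w_s,u_s\rangle=0$.

Equal data give $u=w=\ph_s$, and $\|\ph_s\|_X\le C$ for all $s$. In (A) and (C) this is conservation of mass. In (B) it follows from conservation of energy \cite{Caz}, since the interaction energy is bounded by $\|\ph_s\|_v\le C\|\ph_s\|_{H^1}$. Hence the local theory applies, with a fixed time step, to all data within distance one of $(\ph_s,\ph_s)$. Iterating it at most $C(1+t)$ times proves the remaining claims.
\end{proof}

The proposition stays true if $C_0$ is increased. We may therefore assume that $L/(1+t)$ is larger than any of the fixed constants below.

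The next lemma bounds two-body operators that cannot create a single excitation. Subscripts indicate the particles on which an operator acts.

\begin{lemma}\label{lm:count}
Let $P$ be an orthogonal projection on a Hilbert space $\mathfrak k$, and let $Q=1-P$. Let $Y$ be bounded and self-adjoint on $\mathfrak k\otimes\mathfrak k$, with $P_1YP_1=P_2YP_2=0$. For symmetric $\Psi\in\mathfrak k^{\otimes N}$,
\[ |\langle\Psi,Y_{12}\Psi\rangle|\le\|Y\|\Big(4\|Q_1\Psi\|^2+\frac{\|\Psi\|^2}{N-1}\Big). \]
\end{lemma}

\begin{proof}
Let $G=YP_1P_2$. By assumption, $G=Q_1Q_2G$ and
\[ Y=G+G^*+(1-P_1P_2)Y(1-P_1P_2). \]
The last term contributes at most $2\|Y\|\|Q_1\Psi\|^2$. By symmetry, $\langle\Psi,G_{12}\Psi\rangle=\langle Q_1\Psi,\Xi\rangle$ with $\Xi=(N-1)^{-1}\sum_{j\ge2}G_{1j}\Psi$. For $j\ne k$ we have $\langle G_{1j}\Psi,G_{1k}\Psi\rangle=\langle G_{1j}Q_k\Psi,G_{1k}Q_j\Psi\rangle$. Hence
\[ \|\Xi\|^2\le\|Y\|^2\Big(\|Q_1\Psi\|^2+\frac{\|\Psi\|^2}{N-1}\Big). \]
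Thus $2|\langle Q_1\Psi,\Xi\rangle|\le\|Y\|\big(2\|Q_1\Psi\|^2+\|\Psi\|^2/(N-1)\big)$, and the lemma follows.
\end{proof}

We now introduce the weighted inner products. For $u,w\in\fh$ with $\langle w,u\rangle=1$, and for $\kappa\ge0$, set
\begin{equation}\label{eq:B}
P=|u\rangle\langle w|,\qquad Q=1-P,\qquad B=|w\rangle\langle w|+e^{2\kappa}Q^*Q .
\end{equation}
On $\fh^{\otimes n}$ we write $\langle\cdot,\cdot\rangle_B=\langle\cdot,B^{\otimes n}\cdot\rangle$. We use $\|\cdot\|_B$ for the corresponding norms of vectors and of operators. Note that $Bu=w$, that $\|u\|_B=1$, and that $P$ is the $B$-orthogonal projection onto $\bC u$. If $\|u\|_v$ and $\|w\|_v$ are finite, we also set
\begin{equation}\label{eq:h}
\begin{gathered}
h=v^{w,u},\qquad\mu=\langle w,hu\rangle,\qquad \wt v=v-h_1-h_2+\mu,\\
m=\|u\|_v+\|w\|_v,\qquad\eta=(\kappa+\|w-u\|)\,m+\|w-u\|_v .
\end{gathered}
\end{equation}
Since $P_2vP_2=h_1P_2$ and $PhP=\mu P$, we have
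\begin{equation}\label{eq:cancel}
P_1\wt vP_1=P_2\wt vP_2=0 .
\end{equation}
Although $v$ may be unbounded, its imaginary part in the new inner product is bounded.

\begin{lemma}\label{lm:B}
There is an absolute constant $\ell$ with the following property. Let $M\ge2$ and $\|u\|,\|w\|,e^\kappa\le M$. Then $\|h\|_B+\|P_1P_2\wt v\|_B\le M^\ell m$. Moreover, for nonzero $f\in\fh$ and $\Xi\in D(v)$, each of the quantities
\[ \|\Im h\|,\qquad|\Im\mu|,\qquad\frac{|\Im\langle f,hf\rangle_B|}{\|f\|_B^2},\qquad\frac{|\Im\langle\Xi,\wt v\,\Xi\rangle_B|}{\|\Xi\|_B^2} \]
is at most $M^\ell\eta$. Here $\Im h=(h-h^*)/2i$.
\end{lemma}

\begin{proof}
In this proof, $\lesssim$ means an inequality up to an absolute power of $M$. Since $f=\langle w,f\rangle u+Qf$, we have $\|f\|\lesssim\|f\|_B\lesssim\|f\|$. The first claim follows from $\|h\|\le M\|u\|_v$ and $\|P_1v\|\le M\|w\|_v$.

With $\delta=w-u$, expanding $Q^*Q$ gives $B=e^{2\kappa}(1+E)$, where
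\[ E=\big(e^{-2\kappa}-1-\langle\delta,u\rangle\big)|w\rangle\langle w|+|\delta\rangle\langle w|+|w\rangle\langle\delta| . \]
Therefore $\|E\|\lesssim\kappa+\|\delta\|\lesssim1$ and $\|vE_1\|=\|vE_2\|\lesssim\eta$. From $h-h^*=v^{\delta,u}-v^{u,\delta}$ we get $\|\Im h\|\le\|\delta\|\|u\|_v\le\eta$. It follows that
\[ |\Im\langle f,hf\rangle_B|=e^{2\kappa}\big|\langle f,(\Im h)f\rangle+\Im\langle Ef,hf\rangle\big|\lesssim\eta\|f\|^2 . \]
Taking $f=u$ gives the bound on $\Im\mu$. Finally, since $v$ is self-adjoint,
\[ |\Im\langle\Xi,v\,\Xi\rangle_B|=e^{4\kappa}\big|\Im\langle v(E_1+E_2+E_1E_2)\Xi,\Xi\rangle\big|\lesssim\eta\|\Xi\|^2 . \]
Together with the bounds for $h$ and $\mu$, this gives the bound for $\wt v$.
\end{proof}

\section{Proof of main theorem}

Fix $t\ge0$ and let $L$ be as in Proposition \ref{prop:flow}. For $\lambda\in\bC$, write $A=e^{\lambda O}$ and $\eps=|\lambda|\tn{O}$. We look for two solutions $(u^\pm,w^\pm)\in\cX([0,t])^2$ of (\ref{eq:sys}) such that
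\begin{equation}\label{eq:bc2}
u_0^\pm=\ph,\qquad w_t^+=A^*u_t^-/\bar a,\qquad w_t^-=Au_t^+/a,\qquad\text{where } a=\langle u_t^-,Au_t^+\rangle\ne0 .
\end{equation}
These conditions imply $\langle w^\pm_s,u^\pm_s\rangle=1$ for all $s$. For any solution of (\ref{eq:sys}) normalized in this way, we use the notation (\ref{eq:B}), (\ref{eq:h}) with a time index, and we put
\[ \vartheta_s=\frac i2\int_0^s\mu_\tau\,d\tau . \]

\begin{lemma}\label{lm:step1}
For $\eps<L^{-5}$, the problem (\ref{eq:bc2}) has exactly one solution with $\|w_0^+-\ph\|_X\le L^{-3}$. The four paths $u^\pm,w^\pm$ are within distance $L^3\eps$ of $s\mapsto\ph_s$ in $\cX([0,t])$, and $|a^{-1}-1|\le L^3\eps$. The function
\begin{equation}\label{eq:Lambda2}
\Lambda_t(\lambda)=\log a+\vartheta_t^++\overline{\vartheta_t^-}
\end{equation}
is holomorphic and vanishes at $\lambda=0$. For real $\lambda$, the two pairs coincide. They give the only solution of (\ref{eq:sys}), (\ref{eq:bc}) with $\|w_0-\ph\|_X\le L^{-3}$, and (\ref{eq:Lambda2}) agrees with (\ref{eq:Lambda}).
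\end{lemma}

\begin{proof}
Let $\xi\in\overline X$ satisfy $\xi\perp\ph$ and $\|\xi\|_X<2L^{-3}$. Let $(u,w)$ solve (\ref{eq:sys}) with $(u_0,w_0)=(\ph,\ph+\xi)$. Let $(\wt u,\wt w)$ be the solution with
\[ (\wt u_t,\wt w_t)=\big(Au_t,(A^*)^{-1}w_t\big). \]
Both exist by Proposition \ref{prop:flow}. Indeed, $(u_t,w_t)$ is within $2L^{-2}$ of $(\ph_t,\ph_t)$, and $(\wt u_t,\wt w_t)$ is within $C\eps$ of $(u_t,w_t)$. Both solutions are holomorphic in $(\lambda,\xi)$, and they differ by at most $CL\eps$ in $\cX([0,t])^2$. Hence the holomorphic map
\[ \Theta_\lambda(\xi)=q(w_0-\wt w_0)=\xi-q\wt w_0 \]
satisfies $\|\Theta_\lambda(\xi)\|_X\le CL\eps\le L^{-3}/2$. By Cauchy's estimate, it is a $\frac12$-contraction of the closed ball of radius $L^{-3}$. Its unique fixed point there is holomorphic in $\lambda$ and has norm at most $CL\eps$.

At the fixed point, $\wt w_0=\bar b\,\ph$. The number $b=\langle\wt w_0,\ph\rangle$ is holomorphic in $\lambda$, and $|b-1|\le CL\eps$. The system (\ref{eq:sys}) is invariant under the exchange of $u$ and $w$, and under $(u,w)\mapsto(bu,w/\bar b)$. Therefore
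\[ (u^+,w^+)=(u,w),\qquad(u^-,w^-)=(\wt w/\bar b,\ b\wt u) \]
are solutions. Since $\langle\wt w_t,\wt u_t\rangle=\langle w_t,u_t\rangle=1$, they satisfy (\ref{eq:bc2}) with $a=1/b$. Conversely, given a solution of (\ref{eq:bc2}) with $\|w_0^+-\ph\|_X\le L^{-3}$, the choice $\xi=w_0^+-\ph$ leads to $(\wt u,\wt w)=(aw^-,u^-/\bar a)$. This $\xi$ is then a fixed point, which proves uniqueness.

By Proposition \ref{prop:flow}, the four paths are within $CL^2\eps\le L^3\eps$ of the Hartree solution. Since $\overline{\mu_s^-}=\langle\wt w_s\otimes\wt w_s,v(\wt u_s\otimes\wt u_s)\rangle$, the function (\ref{eq:Lambda2}) is holomorphic. At $\lambda=0$ we have $a=1$, and $\mu_s^+=\mu_s^-$ is real, so $\Lambda_t(0)=0$.

For real $\lambda$, exchanging the two pairs gives another solution of (\ref{eq:bc2}). Since $\|w_0^--\ph\|_X=\|b\wt u_0-u_0\|_X\le CL\eps\le L^{-3}$, uniqueness shows that the pairs coincide. For coinciding pairs, (\ref{eq:bc2}) is (\ref{eq:bc}) and (\ref{eq:Lambda2}) is (\ref{eq:Lambda}).
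\end{proof}

The next lemma contains all the many-body analysis. The bound (\ref{eq:overlap}) will be used only in Section \ref{sec:short}.

\begin{lemma}\label{lm:step2}
Let $(u,w)\in\cX([0,t])^2$ solve (\ref{eq:sys}), with $u_0=\ph$ and $\langle w_0,\ph\rangle=1$. Let $M\ge2$, and let $\kappa_s\ge0$ solve the linear equation
\begin{equation}\label{eq:kappa}
-\dot\kappa_s=3M^\ell\eta_s=3M^\ell\big[(\kappa_s+\|w_s-u_s\|)\,m_s+\|w_s-u_s\|_v\big].
\end{equation}
Assume that $\|u_s\|,\|w_s\|,e^{\kappa_s}\le M$ on $[0,t]$. Then, for all $N\ge2$,
\begin{align}
\|\psi_{N,t}\|_{B_t}&\le e^{\kappa_0-\kappa_t}\,|e^{N\vartheta_t}|,\label{eq:norm}\\
\big|e^{-N\vartheta_t}\langle w_t^{\otimes N},\psi_{N,t}\rangle-1\big|&\le2M^\ell e^{\kappa_0-\kappa_t}\int_0^tm_s\,ds .\label{eq:overlap}
\end{align}
\end{lemma}

\begin{proof}
In all three settings, $v_{ij}$ is infinitesimally bounded with respect to $\sum_jT_j$. Let $\Psi_0\in D(H_N)$ be symmetric, and let $\Psi_s=e^{-isH_N}\Psi_0$. The vector $e^{is\sum T_j}\Psi_s$ is continuously differentiable, and $e^{isT}B_se^{-isT}$ is absolutely continuous in operator norm. Hence $F(s)=\|\Psi_s\|_{B_s}^2$ is absolutely continuous. The following computations hold for almost every $s$, and we drop the time index.

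Let $\cD K=e^{-isT}\big[\partial_s(e^{isT}Ke^{-isT})\big]e^{isT}$. From (\ref{eq:sys}),
\[ \cD Q=-i[h,Q],\qquad\cD|w\rangle\langle w|=i|w\rangle\langle w|h-ih^*|w\rangle\langle w| , \]
and therefore
\[ \cD B=i(Bh-h^*B)+2e^{2\kappa}Q^*(\dot\kappa+\Im h)Q . \]
Using $e^{2\kappa}Q^*Q=Q^*BQ$ and the symmetry of $\Psi$, we find
\[ \dot F\le(N-1)\Im\langle\Psi,v_{12}\Psi\rangle_B-2N\Im\langle\Psi,h_1\Psi\rangle_B+2N(\dot\kappa+\|\Im h\|)\|Q_1\Psi\|_B^2 . \]
In terms of $\wt v$, this reads
\begin{equation}\label{eq:Fdot}
\begin{split}
\dot F\le{}&(N-1)\Im\langle\Psi,\wt v_{12}\Psi\rangle_B-2\Im\langle\Psi,h_1\Psi\rangle_B-(N-1)(\Im\mu)F\\
&+2N(\dot\kappa+\|\Im h\|)\|Q_1\Psi\|_B^2 .
\end{split}
\end{equation}
By Lemma \ref{lm:B}, the form $\Im\langle\Xi,\wt v\,\Xi\rangle_B$ is represented by a $B$-self-adjoint operator $Y$ with $\|Y\|_B\le M^\ell\eta$. The ranges of $P_1$ and $P_2$ lie in $D(v)$, so (\ref{eq:cancel}) gives $P_1YP_1=P_2YP_2=0$. Applying Lemma \ref{lm:count} in the $B$-inner product, we obtain
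\[ (N-1)\,|\Im\langle\Psi,\wt v_{12}\Psi\rangle_B|\le M^\ell\eta\,\big(4N\|Q_1\Psi\|_B^2+F\big). \]
We bound the other terms in (\ref{eq:Fdot}) with Lemma \ref{lm:B}. This gives
\[ \dot F\le(-N\Im\mu+4M^\ell\eta)F+2N(\dot\kappa+3M^\ell\eta)\|Q_1\Psi\|_B^2\le(-N\Im\mu-2\dot\kappa)F , \]
where the second inequality uses (\ref{eq:kappa}). By Gronwall's lemma,
\begin{equation}\label{eq:norm2}
\|\Psi_s\|_{B_s}\le e^{\kappa_0-\kappa_s}\,|e^{N\vartheta_s}|\,\|\Psi_0\|_{B_0}.
\end{equation}

Next, let $\zeta_s=e^{-N\vartheta_s}\langle w_s^{\otimes N},\Psi_s\rangle$. Using (\ref{eq:sys}) and $w=Bu$, we compute
\[ i\dot\zeta=e^{-N\vartheta}\Big\langle u^{\otimes N},\Big[\frac{N-1}2\,\wt v_{12}-h_1+\frac\mu2\Big]\Psi\Big\rangle_B . \]
By (\ref{eq:cancel}), we can replace $\wt v_{12}\Psi$ here by $P_1P_2\wt v_{12}Q_1Q_2P_3\cdots P_N\Psi$. The $\binom N2$ products with two factors $Q$ and $N-2$ factors $P$ are mutually $B$-orthogonal projections. By symmetry,
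\[ \|Q_1Q_2P_3\cdots P_N\Psi\|_B^2\le\binom N2^{-1}\|\Psi\|_B^2 . \]
Lemma \ref{lm:B} and (\ref{eq:norm2}) now give $|\dot\zeta_s|\le2M^\ell m_s\,e^{\kappa_0-\kappa_s}\|\Psi_0\|_{B_0}$. Hence
\begin{equation}\label{eq:overlap2}
|\zeta_t-\zeta_0|\le2M^\ell e^{\kappa_0-\kappa_t}\|\Psi_0\|_{B_0}\int_0^tm_s\,ds .
\end{equation}
By density, (\ref{eq:norm2}) and (\ref{eq:overlap2}) hold for all symmetric $\Psi_0$. For $\Psi_0=\ph^{\otimes N}$ we have $\|\Psi_0\|_{B_0}=\zeta_0=1$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lm:step3}
Assume (\ref{eq:bc2}). Let $B^\pm$ be defined by (\ref{eq:B}) from $(u_t^\pm,w_t^\pm)$ and a number $\kappa\ge0$ with $e^{2\kappa}\ge\|A\|/|a|$. Then
\[ |Z_{N,t}(\lambda)|\le|a|^N\,\|\psi_{N,t}\|_{B^-}\|\psi_{N,t}\|_{B^+}. \]
\end{lemma}

\begin{proof}
Write $f=\langle w_t^-,f\rangle u_t^-+Q^-f$ and $g=\langle w_t^+,g\rangle u_t^++Q^+g$. By (\ref{eq:bc2}), the mixed terms in $\langle f,Ag\rangle$ vanish:
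\[ \langle u_t^-,AQ^+g\rangle=a\langle w_t^+,Q^+g\rangle=0,\qquad\langle Q^-f,Au_t^+\rangle=a\langle Q^-f,w_t^-\rangle=0 . \]
Therefore
\[ |\langle f,Ag\rangle|\le|a|\,|\langle w_t^-,f\rangle|\,|\langle w_t^+,g\rangle|+\|A\|\|Q^-f\|\|Q^+g\|\le|a|\,\|f\|_{B^-}\|g\|_{B^+}. \]
This says that $\|(B^-)^{-1/2}A(B^+)^{-1/2}\|\le|a|$. Taking the $N$-th tensor power proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eps<L^{-5}$, and consider the two pairs from Lemma \ref{lm:step1}. For each of them,
\[ \|u_s\|,\|w_s\|\le2,\qquad\int_0^tm_s\,ds\le C(1+t),\qquad\|w-u\|_{\cX([0,t])}\le2L^3\eps . \]
Let $\kappa^\pm$ solve (\ref{eq:kappa}) with $M=2$ and final value $\kappa_t^\pm=L^3\eps$. These functions are non-increasing, and Gronwall's lemma gives $\kappa_0^\pm\le e^{C(1+t)}\eps$. Hence $e^{\kappa_s^\pm}\le2$ on $[0,t]$ if $\eps<\eps_0=e^{-C_1(1+t)}$, with $C_1$ large enough. Moreover,
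\[ \|A\|/|a|\le e^\eps(1+L^3\eps)\le e^{2\kappa_t^\pm}. \]
Lemmas \ref{lm:step2} and \ref{lm:step3} show that the holomorphic function $R_N=Z_{N,t}\,e^{-N\Lambda_t}$ satisfies
\[ |R_N(\lambda)|\le4\qquad\text{for }\eps<\eps_0 . \]
Since $R_N(0)=1$, the Schwarz lemma gives $|R_N(\lambda)-1|\le5\eps/\eps_0$. For $\eps<\eps_0/10$, it follows that $R_N(\lambda)\ne0$ and $|\log R_N(\lambda)|\le10\eps/\eps_0$. This proves (\ref{eq:main}).

It remains to compute the derivatives. Let $\lambda$ be real, and let a prime denote $\partial_\lambda$. The exchange symmetry of $v$ gives $\mu_s'=2\langle w_s,h_s'u_s\rangle$. Differentiating (\ref{eq:sys}), we find
\[ \partial_s\langle w_s,u_s'\rangle=-i\langle w_s,h_s'u_s\rangle=-\tfrac i2\mu_s' . \]
Since $u_0'=0$, we obtain $2\Re\langle w_t,u_t'\rangle=\Im\int_0^t\mu_s'\,ds$. By (\ref{eq:bc}) and (\ref{eq:Lambda}),
\[ \Lambda_t'(\lambda)=\langle w_t,Ou_t\rangle+2\Re\langle w_t,u_t'\rangle-\Im\int_0^t\mu_s'\,ds=\langle w_t,Ou_t\rangle . \]

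At $\lambda=0$, put $g=w'-u'$ and $k=w'+u'$. Then $g$ solves (\ref{eq:f}), and $k$ solves the same equation with the opposite sign in front of the antilinear term. The complex-linear part of these equations is self-adjoint, so
\[ \partial_s\langle k_s,g_s\rangle=2i\Re\langle k_s\otimes g_s,v(\ph_s\otimes\ph_s)\rangle . \]
Hence $\Re\langle k_s,g_s\rangle$ is constant. From $\langle w_s,u_s\rangle=1$ and $u_0'=0$, we get $\Re\langle k_t,\ph_t\rangle=0$ and $k_0=g_0\perp\ph$. From (\ref{eq:bc}), $g_t=(O-\beta)\ph_t$ for some $\beta\in\bR$. Since $\ph_s$ also solves (\ref{eq:f}), we have $g_s=f_s-\beta\ph_s$, and so $g_0=qf_0$. As $\Lambda_t''(0)$ is real, we conclude that
\[ \Lambda_t''(0)=\Re\langle k_t,O\ph_t\rangle=\Re\langle k_t,g_t\rangle=\|g_0\|^2=\alpha_t^2 . \]
If $\alpha_t=0$, then $g$ vanishes identically, and $O\ph_t=\beta\ph_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
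On $(-r_t,r_t)$, the function $\Lambda_t$ is convex, as a limit of convex functions. It is analytic and $\Lambda_t''(0)>0$, so $\Lambda_t'$ is strictly increasing. Let $\bP_\lambda$ be the law with density $e^{\lambda NO_N}/Z_{N,t}(\lambda)$ with respect to $\bP_{\psi_{N,t}}$. By (\ref{eq:main}) and Cauchy's estimates, $O_N$ has mean $\Lambda_t'(\lambda)+\cO(1/N)$ and variance $\cO(1/N)$ under $\bP_\lambda$. For $\lambda<\lambda_1<\lambda_2<r_t$,
\[ Z_{N,t}(\lambda_1)\,e^{-N\lambda_1\Lambda_t'(\lambda_2)}\,\bP_{\lambda_1}\big(x<O_N<\Lambda_t'(\lambda_2)\big)\le\bP_{\psi_{N,t}}(O_N>x)\le Z_{N,t}(\lambda)e^{-N\lambda x}. \]
The probability on the left tends to one. Letting $N\to\infty$ and then $\lambda_2\downarrow\lambda$ gives (\ref{eq:rate}).

Choose $0<\lambda_0\le r_t/4$ such that $\Lambda_t''\ge\alpha_t^2/2$ on $[0,\lambda_0]$. For $\lambda$ in this interval, let $W=\sqrt{N/\Lambda_t''(\lambda)}\,(O_N-x)$. The derivative of $\log R_N$ is bounded uniformly in $N$ on the disc of radius $r_t/2$. Hence Taylor's formula gives
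\[ \bE_\lambda e^{i\theta W}=\exp\Big(-\frac{\theta^2}2+\cO\Big(\frac{|\theta|+|\theta|^3}{\sqrt N}\Big)\Big)\qquad\text{for }|\theta|\le\theta_0\sqrt N, \]
with $\theta_0>0$ independent of $N$ and $\lambda$. We take $\theta_0$ so small that the error term is at most $1+\theta^2/4$. Esseen's smoothing inequality \cite[Section XVI.3]{F} then yields
\[ \sup_z|\bP_\lambda(W\le z)-\Phi(z)|\le C\int_{|\theta|\le\theta_0\sqrt N}\frac{|\bE_\lambda e^{i\theta W}-e^{-\theta^2/2}|}{|\theta|}\,d\theta+\frac C{\theta_0\sqrt N}=\cO(N^{-1/2}). \]
The function $z\mapsto e^{-yz}1_{z>0}$ has total variation at most two. Therefore
\[ \begin{split}
\bP_{\psi_{N,t}}(O_N>x)&=R_N(\lambda)\,e^{-NI_t(x)}\,\bE_\lambda\big[e^{-yW}1_{W>0}\big]\\
&=R_N(\lambda)\,e^{-NI_t(x)}\big[e^{y^2/2}(1-\Phi(y))+\cO(N^{-1/2})\big].
\end{split} \]
Since $e^{y^2/2}(1-\Phi(y))\ge c/(1+y)$ and $R_N(\lambda)=1+\cO(\lambda)$, we arrive at (\ref{eq:sharp}).
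\end{proof}

\section{Proof of the short-time results}\label{sec:short}

\begin{proof}[Proof of Theorem \ref{thm:short}]
(i) Let $\chi=e^{-itT}\ph$, let $A=e^{\lambda O}$ with $M_t(\lambda)<M$, and let $\Gamma(f)=Af/\langle f,Af\rangle$. On the ball $\|f-\chi\|_X\le1/(6M)$ we have $\langle f,Af\rangle\ge\frac12\langle\chi,A\chi\rangle$. On this ball, $\Gamma$ is therefore bounded by $CM$ and is $CM^2$-Lipschitz, as a map into $X$. Consider the map $(u,w)\mapsto(\hat u,\hat w)$ defined by
\[ \begin{split}
\hat u_s&=e^{-isT}\ph-i\int_0^se^{-i(s-\tau)T}v^{w_\tau,u_\tau}u_\tau\,d\tau,\\
\hat w_s&=e^{-i(s-t)T}\Gamma(\hat u_t)+i\int_s^te^{-i(s-\tau)T}v^{u_\tau,w_\tau}w_\tau\,d\tau ,
\end{split} \]
on the ball of radius $M'=C_2M$ in $\cX([0,t])^2$, where $C_2$ is a large constant. By Lemma \ref{lm:str}, the two integrals have norm at most $CM^3t^{1/2}$ and Lipschitz constant at most $CM^2t^{1/2}$. If $M^4t^{1/2}$ is small, the map is a contraction of the ball. Its fixed point solves (\ref{eq:sys}), (\ref{eq:bc}). It is real analytic in $\lambda$, by the analytic implicit function theorem in real Banach spaces.

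This solution satisfies $a=\langle u_t,Au_t\rangle\ge\|A\|/(2M)$ and $\int_0^tm_s\,ds\le CMt^{1/2}$. Let $\kappa$ solve (\ref{eq:kappa}), with $M'$ in place of $M$ and with $e^{2\kappa_t}=2M$. Since $\|w_s-u_s\|_v\le m_s$, Gronwall's lemma gives $\kappa_0-\kappa_t\le M^{C_3}t^{1/2}$ for a constant $C_3$, as long as the right-hand side is small. In particular $e^{\kappa_s}\le M'$, and Lemma \ref{lm:step2} applies. Together with Lemma \ref{lm:step3}, used with two equal pairs, it gives
\[ Z_{N,t}(\lambda)\le e^{2(\kappa_0-\kappa_t)}e^{N\Lambda_t(\lambda)}. \]
On the other hand, $A$ is positive. By Cauchy--Schwarz,
\[ Z_{N,t}(\lambda)\ge a^{-N}\big|\langle u_t^{\otimes N},A^{\otimes N}\psi_{N,t}\rangle\big|^2=e^{N\Lambda_t(\lambda)}\,\big|e^{-N\vartheta_t}\langle w_t^{\otimes N},\psi_{N,t}\rangle\big|^2 . \]
By (\ref{eq:overlap}), the last factor is at least $1-CM^{\ell+1}t^{1/2}$. This proves (i), if the constant in the statement is large enough. The final assertion follows by choosing $M=t^{-1/C}$.

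(ii) Let $E_\pm$ be the two extreme eigenprojections of $O$. For all real $\lambda$,
\[ \langle\chi,e^{\lambda O}\chi\rangle\ge\|e^{\lambda O}\|\min_\pm\|E_\pm\chi\|^2 . \]
The minimum is bounded away from zero for small $t$, because $\chi\to\ph$ as $t\to0$. In case (B), the spectral projections of $O$ are polynomials in $O$, so $\tn{e^{\lambda O}}/\|e^{\lambda O}\|$ is bounded in $\lambda$. In the other cases this ratio equals one. Hence $M_t(\lambda)$ is bounded uniformly in $\lambda\in\bR$ and in small $t$.

By (i), for $t\le t_0$ the limit of $N^{-1}\log Z_{N,t}$ exists, is finite and is differentiable on all of $\bR$. Under these conditions, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the full large deviation principle, with the Legendre transform of the limit as rate function.
\end{proof}

\section{Proof of optimality}

\begin{proof}[Proof of Theorem \ref{thm:opt}(i)]
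Let $S_x=\sum_j\sigma_x^{(j)}$ and $S_z=\sum_j\sigma_z^{(j)}$. Since $\sigma_x$ and $\sigma_z$ anticommute,
\[ H_N=\frac1{2N}(S_xS_z+S_zS_x). \]
For $0\le k\le N$, let $e_k$ be the normalized symmetrization of $(1,0)^{\otimes(N-k)}\otimes(0,1)^{\otimes k}$. Then $e_0=\ph^{\otimes N}$ and $O_Ne_k=(k/N)e_k$. In this basis $H_N$ is tridiagonal, with
\[ b_k=\langle e_{k+1},H_Ne_k\rangle=\frac{N-2k-1}N\sqrt{(k+1)(N-k)} . \]
If $N$ is odd, then $b_{(N-1)/2}=0$. The span of $\{e_k:k<N/2\}$ is then invariant, which proves the first line of (\ref{eq:parity}).

Let $N$ be even, and let $g(z)=\langle e_N,e^{-izH_N}e_0\rangle$. Since $H_N$ is tridiagonal, $G(z)=z^{-N}g(z)$ is entire, and
\begin{equation}\label{eq:G0}
|G(0)|=\frac1{N!}\prod_{k=0}^{N-1}|b_k|=\frac{((N-1)!!)^2}{N^N}\ge\frac{(N-1)!}{N^N}\ge e^{-2N}.
\end{equation}
Since $\|H_N\|\le N$, the maximum principle gives $|G(z)|\le e^N$ for $|z|\le1$. Expand $G(z)=\sum_jG_j(z-t)^j$, and put $K=\lfloor N/3\rfloor$. By Cauchy's estimate, $|G_j|\le2^je^N$. As $2t\le e^{-12}$, we obtain
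\begin{equation}\label{eq:tail}
\sum_{j>K}|G_j|t^j\le2e^N(2t)^{N/3}\le2e^{-3N}\le\tfrac12e^{-2N}.
\end{equation}

Now let $\rho=\bP_{\psi_{N,t}}(O_N\ge2/3)^{1/2}$. For $j\le K$, the vector $H_N^je_N$ lies in the span of $\{e_k:k\ge2N/3\}$. Hence
\[ |g^{(j)}(t)|=|\langle H_N^je_N,\psi_{N,t}\rangle|\le N^j\rho . \]
Let $g_K$ be the Taylor polynomial of $g$ at $t$ of degree $K$. For $j\le K$, the number $G_j$ is also the $j$-th Taylor coefficient of $z^{-N}g_K(z)$ at $t$. On the circle $|z-t|=t/2$, this function is bounded by $(2/t)^Ne^{Nt/2}\rho$. Therefore
\begin{equation}\label{eq:head}
\sum_{j\le K}|G_j|t^j\le2^{K+1}(2/t)^Ne^{Nt/2}\rho\le(8/t)^N\rho .
\end{equation}
Since $G(0)=\sum_jG_j(-t)^j$, the bounds (\ref{eq:G0})--(\ref{eq:head}) imply
\[ \rho\ge\tfrac12\big(t/(8e^2)\big)^N\ge(t/100)^N . \]
This is the second line of (\ref{eq:parity}).

For $\lambda>0$, it follows that $N^{-1}\log Z_{N,t}(\lambda)$ is at most $\lambda/2$ for odd $N$, and at least $2\lambda/3-2\log(100/t)$ for even $N$. There is thus no limit when $\lambda>12\log(100/t)$. Since $O_N$ is uniformly bounded, a large deviation principle would force the limit to exist, by Varadhan's lemma \cite[Theorem 4.3.1]{DZ}.

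Finally, fix such a $\lambda$, and let $\gamma>0$. If $O'$ is a rank-one projection close enough to $O$, then $e^{-\gamma}e^{\lambda O}\le e^{\lambda O'}\le e^\gamma e^{\lambda O}$. Tensor powers preserve the order of positive operators, so replacing $O$ by $O'$ changes $N^{-1}\log Z_{N,t}(\lambda)$ by at most $\gamma$. For small $\gamma$, the gap between even and odd $N$ persists. Every such $O'\neq O$ satisfies the hypothesis of Theorem \ref{thm:short}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(ii)]
Let $\ph$ be normalized, with $\hat\ph$ smooth, radial and supported in $\{|p|<1/4\}$. Let $v(x)=-\nu\cos x_1$, with $\nu>0$ to be chosen. The Fourier transform of $|e^{is\Delta}\ph|^2$ vanishes at $(\pm1,0,0)$. Hence $\ph_s=e^{is\Delta}\ph$ solves (\ref{eq:hartree}), and $v*|\ph_s|^2=0$.

With $p_1=-i\partial_{x_1}$, define
\[ d_\pm=\frac i{1\pm2p_1+i},\qquad g_s=e^{-s}\big(e^{ix_1}d_+\ph_s+e^{-ix_1}d_-\ph_s\big). \]
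A direct computation gives $(i\partial_s+\Delta)g_s=-2ie^{-s}\cos(x_1)\,\ph_s$. Put $\beta=\langle\ph,d_+\ph\rangle=\langle\ph,d_-\ph\rangle$. The support condition on $\hat\ph$ gives $\int e^{\pm ix_1}\bar\ph_sg_s\,dx=e^{-s}\beta$. Consequently,
\[ v*(\bar\ph_sg_s-\bar g_s\ph_s)=-2i\nu(\Im\beta)\,e^{-s}\cos x_1,\qquad\Im\beta=\int\frac{(1+2p_1)\,|\hat\ph(p)|^2}{(1+2p_1)^2+1}\,dp>0 . \]
With the choice $\nu=1/\Im\beta$, the path $g$ solves (\ref{eq:f}). By disjointness of Fourier supports, $g_s\perp\ph_s$ and $\|g_s\|=e^{-s}\|g_0\|$. Let
\[ O=\|g_t\|^{-1}\big(|g_t\rangle\langle\ph_t|+|\ph_t\rangle\langle g_t|\big). \]
Then $\|O\|=1$ and $f_s=g_s/\|g_t\|$, so (\ref{eq:alpha}) gives $\alpha_t=e^t$.

Suppose that $Z_{N,t}$ has no zero in the disc $|\lambda|<R$. Then $N^{-1}\log Z_{N,t}$ is holomorphic there, vanishes at the origin and has real part at most $R$. By the Borel--Carath\'eodory inequality, its second derivative at the origin is at most $4/R$. By Theorem \ref{thm:main}, this derivative tends to $e^{2t}$ as $N\to\infty$. For $R=5e^{-2t}$ and large $N$, this is a contradiction.
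\end{proof}

\end{document}
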